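\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\subset}{\subseteq}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\vm}{v^{\mathrm{m}}}
\newcommand{\nvol}{\widehat{\mathrm{vol}}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
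\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Val}{Val}

\title{Stable degeneration of families of klt singularities via multiplier ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Z.~Chen proved that the K-semistable degenerations of the members of a locally stable family of klt singularities fit into a locally stable family, provided the local volume is constant and the base is semi-normal. We give a short proof of this theorem, in the same generality, that does not use Koll\'ar models. We characterize the ideal sequence of the normalized volume minimizer by its multiplicity and a containment of multiplier ideals. Both conditions pass to flat limits, the second by the restriction theorem, and this gives flatness. The boundary of the degenerate family is then given by a Jacobian formula.
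\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The local theory of K-stability studies a klt singularity $x \in (X,\Delta)$ of dimension $n$ through C.~Li's normalized volume \cite{Li18},
\[
\nvol_{X,\Delta}(v) = A_{X,\Delta}(v)^n \cdot \vol(v),
\]
a function of the real valuations $v$ centered at $x$. Its infimum is the local volume $\nvol(x;X,\Delta)$.

By the \emph{stable degeneration theorem}, the infimum is attained \cite{Blu18} at a quasi-monomial valuation $\vm$ \cite{Xu20}, unique up to scaling \cite{XZ21}. Its graded ring is finitely generated \cite{XZ25} and defines a K-semistable log Fano cone \cite{LX18}. Parts of this theorem have other proofs in \cite{BLQ24,Che25}, and \cite{Zhu23} is a survey. Throughout, \emph{the minimizer} means the one with $A_{X,\Delta}(\vm)=1$.

Z.~Chen showed that these degenerations can be performed simultaneously in a family with constant local volume. The purpose of this paper is to give a simpler proof of that result.

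\begin{thm}[{\cite[Thm.~1.1]{Che24}}; Theorem \ref{thm:final}]\label{thm:main}
Let $x \colon S \to X$ be a section of a locally stable family of klt pairs $\pi \colon (X,\Delta) \to S$, where $S$ is semi-normal and essentially of finite type over a field of characteristic zero. Assume that $\nvol(x_s;X_s,\Delta_s)$ is locally constant in $s \in S$, and write $\vm_s$ for the minimizer of $x_s \in (X_s,\Delta_s)$. Then $X$ carries an ideal sequence $\fa_\bullet$, cosupported on $x(S)$, with the following properties.
\begin{enumerate}[label=\emph{(\arabic*)},nosep]
\item Every $\fa_\lambda/\fa_{>\lambda}$ is flat over $S$.
\item $\fa_\lambda\OO_{X_s} = \fa_\lambda(\vm_s)$ for all $s \in S$ and $\lambda \geq 0$.
\item The scheme $X_0 = \Spec_S \bigoplus_{\lambda \geq 0} \fa_\lambda/\fa_{>\lambda}$ is flat and of finite type over $S$, and its fibers are normal and geometrically integral. Through the grading, a split torus $\mathbb{T}$ acts on $X_0$, and the fixed locus is a section $x_0 \colon S \to X_0$.
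\item For a $\mathbb{T}$-invariant effective $\mathbb{Q}$-divisor $\Delta_0$, the morphism $(X_0,\Delta_0) \to S$ is a locally stable family of K-semistable log Fano cone singularities, whose fiber over each $s$ is the degeneration induced by $\vm_s$.
\end{enumerate}
\end{thm}

(If $S$ is disconnected, the rank of $\mathbb{T}$ may depend on the connected component.)

The proof in \cite{Che24}, which is the only one we know of, first constructs a family of Koll\'ar models carrying all the minimizers \cite[Thm.~1.2]{Che24}. It uses the relative MMP, the ACC for lc thresholds, special complements, the convexity of multiplicities, and degenerations over $\mathbb{A}^r_S$. We bypass that construction, and do not reprove it. Apart from standard facts on valuations and multiplier ideals, we use only the \emph{statement} of the stable degeneration theorem for a single singularity, which is already needed to formulate Theorem \ref{thm:main}. Koll\'ar models are replaced by the following characterization.

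\begin{thm}[Theorem \ref{thm:char}]\label{thm:intro-char}
Let $x \in (X,\Delta)$ be a klt singularity. Then $\fa_\bullet(\vm)$ is the only ideal sequence $\fb_\bullet$ centered at $x$ such that
\[
\ee(\fb_\bullet) \leq \nvol(x;X,\Delta)
\qquad\text{and}\qquad
\JJ\big(X,\Delta;\fb_q^{(\lambda+1)/q}\big) \subset \fb_\lambda \quad \text{for all } \lambda,q>0.
\]
\end{thm}

\begin{exmp}
At $0 \in \mathbb{A}^n$ we have $\fa_\lambda(\vm)=\fm^{\lceil n\lambda\rceil}$. The sequence $\fb_\lambda=\fm^{\lceil n\lambda\rceil+1}$, $\lambda>0$, has the same multiplicity and the same lc threshold. The second condition rules it out: for $q \gg 0$ the multiplier ideal is $\fm^{\lfloor n\lambda\rfloor+1}$, and this is not contained in $\fb_\lambda$ when $n\lambda \notin \mathbb{Z}$.
\end{exmp}

\subsection*{Outline of the proof}
Over a DVR, let $\fb_\bullet$ be the flat limit of the ideal sequence of the minimizer of the generic fiber. It satisfies the first condition of Theorem \ref{thm:intro-char} because the local volume is constant, and the second by the restriction theorem. So it is the ideal sequence of the minimizer of the closed fiber. Semi-normality then gives (1) and (2) over $S$, and generic freeness gives (3).

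For (4), let $\sigma$ generate $\OO_X(\ell(K_{X/S}+\Delta))$, and choose functions $f_1,\dots,f_n$ with algebraically independent initial forms $\bar f_i$. Write $(df_1\wedge\dots\wedge df_n)^{\otimes \ell}=g\sigma$. Since all the minimizers have log discrepancy $1$, they all take the same value on $g$. Thus $g$ has an initial form $\bar g$ over the whole base, and
\[
\Delta_0=\tfrac{1}{\ell}\dv(\bar g)-\dv(d\bar f_1\wedge\dots\wedge d\bar f_n)
\]
is the required boundary. The formula itself shows that $\ell(K_{X_0/S}+\Delta_0)$ is Cartier.

Several ideas are borrowed. The flat limit $\fb_\bullet$ is also the starting point of \cite{Che24}, where its saturation is identified using \cite{BLQ24}. Our passage from DVRs to semi-normal bases is a version of \cite[App.~A]{Che24}. The comparison of multiplier ideals with valuation ideals comes from \cite{ELS03} and \cite[\S5]{BJ20}, and lifting from a special fiber by multiplier ideals is familiar from the invariance of plurigenera \cite{Siu98}. Specialization of differential forms under the stable degeneration of one singularity is studied in \cite{XZ26}. Other sources are indicated where they are used. No result of \cite{Che24} is assumed.

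\section{Preliminaries}

\subsection{Singularities and families}

Schemes are separated and essentially of finite type over a field of characteristic zero. A \emph{klt singularity} $x \in (X=\Spec R,\Delta)$ is an integral affine klt pair of dimension $n\geq 1$, of finite type over a field $\kappa$, together with a point $x \in X(\kappa)$. The divisor $\Delta$ is effective with rational coefficients, and $\fm \subset R$ is the ideal of $x$.

\subsubsection{Locally stable families}\label{sec:families}
Let $S$ be reduced, and let $\pi \colon X \to S$ be flat and of finite type with normal equidimensional fibers. Call an open set $U \subset X$ \emph{big} if it is smooth over $S$ and its complement has codimension at least $2$ in every fiber. The smooth locus of $\pi$ is big. If $U$ is big, then $H^0(U,\OO_U)=H^0(X,\OO_X)$, because $\OO_X$ has depth at least $2$ at every point outside $U$.

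In the sense of \cite[4.3, 4.7]{Kol23}, $\pi\colon (X,\Delta) \to S$ is a \emph{locally stable family of klt pairs} if, for some integer $\ell>0$ and some big open set $U$,
\begin{enumerate}[label=(\alph*),nosep]
\item $\ell\Delta$ is the closure of an effective Cartier divisor on $U$ that is flat over $S$;
\item $\omega_{U/S}^{\otimes \ell}(\ell\Delta)$ extends to a line bundle $\OO_X(\ell(K_{X/S}+\Delta))$ on $X$;
\item all fibers $(X_s,\Delta_s)$ are klt.
\end{enumerate}
By (a), $\ell\Delta$ is a relative Mumford divisor \cite[4.68]{Kol23}. Fibers and base changes of $\Delta$ are defined by pulling back the Cartier divisor in (a).

\begin{lem}\label{lem:cartier}
Let $U \to S$ be smooth, with $S$ reduced. Let $D,D'$ be effective Cartier divisors on $U$, flat over $S$, such that $D_s \leq D'_s$ for all $s\in S$. Then $D'-D$ is effective and flat over $S$. In particular, such divisors are determined by their fibers.
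\end{lem}

\begin{proof}
By flatness, $\OO_D$ embeds in $\bigoplus_\eta \OO_D\otimes\kappa(\eta)$, where $\eta$ runs over the generic points of $S$. So a local equation of $D'$ vanishes on $D$, and $D'-D$ is effective. It is flat because its local equations are nonzerodivisors on every fiber.
\end{proof}

\subsubsection{Multiplier ideals}
Let $X$ be normal and integral, $\Delta \geq 0$, and $K_X+\Delta$ be $\mathbb{Q}$-Cartier. For a nonzero ideal $\fb$ and a real number $c>0$, the multiplier ideal is
\[
\JJ(X,\Delta;\fb^c)=\{f \in \OO_X : \ord_F(f)+A_{X,\Delta}(F)>c\ord_F(\fb) \text{ for all prime divisors $F$ over $X$}\}.
\]
It can be computed on one log resolution, so it commutes with localization and with extension of the ground field. If $(X,\Delta)$ is klt, it equals $\OO_X$ exactly when $c<\lct(\fb)\coloneqq\lct(X,\Delta;\fb)$.

\begin{lem}[Restriction theorem, {\cite[\S9.5.A]{Laz04}}]\label{lem:restriction}
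Let $H \subset X$ be a normal integral Cartier divisor, not contained in the support of $\Delta$, with $\fb\OO_H\neq0$. Then
\[
\JJ\big(H,\Delta|_H;(\fb\OO_H)^c\big) \subset \JJ(X,\Delta;\fb^c)\cdot\OO_H.
\]
\end{lem}

\begin{proof}
We recall the standard argument. Let $\mu \colon Y \to X$ be a log resolution of $(X,\Delta+H)$ and $\fb$. Write $\fb\OO_Y=\OO_Y(-E)$, let $H'$ be the strict transform of $H$, and put
\[
L=\lceil K_Y+H'-\mu^*(K_X+\Delta+H)-cE\rceil.
\]
Relative Kawamata--Viehweg vanishing gives $R^1\mu_*\OO_Y(L-H')=0$. So $\mu_*\OO_Y(L)$ surjects onto $\mu_*\OO_{H'}(L|_{H'})$, which is the left side by adjunction. Finally $\mu_*\OO_Y(L) \subset \JJ(X,\Delta;\fb^c)$, since $H' \leq \mu^*H$.
\end{proof}

\subsection{Valuations}\label{sec:val}

Let $x \in (X=\Spec R,\Delta)$ be a klt singularity, and let $\Val_{X,x}$ be the set of real valuations centered at $x$. For $v \in \Val_{X,x}$, put
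\[
\fa_\lambda(v)=\{f \in R : v(f)\geq\lambda\}, \qquad \gr_vR=\bigoplus_{\lambda \geq 0} \fa_\lambda(v)/\fa_{>\lambda}(v), \qquad X_v=\Spec\gr_vR.
\]
Each $\fa_\lambda(v)$ contains a power of $\fm$, so $v$ takes only finitely many values on $R$ below any given bound. The \emph{initial form} $\ini_v(f)$ of $f\neq0$ is its class in degree $v(f)$. The initial forms of the elements of an ideal $J$ span an ideal $\ini_v(J)$. Suppose $\gr_vR$ is finitely generated and normal. For a prime divisor $D$ with ideal $J$, let $D_v$ be the divisorial part of the subscheme of $X_v$ defined by $\ini_v(J)$. Extending linearly defines $\Delta_v$, and $(X_v,\Delta_v)$ is the \emph{degeneration induced by $v$}.

Now let $v\in\Val_{X,x}$ be quasi-monomial. We use the following facts from \cite[\S\S3--5]{JM12}. There are a regular birational model $Y \to X$, a point $y\in Y$ over $x$, and regular parameters $z_1,\dots,z_r$ at $y$, such that $v=v_\alpha$ for some $\alpha \in \mathbb{R}_{>0}^r$ with $\mathbb{Q}$-linearly independent coordinates. Here, for $\beta \in \mathbb{R}^r_{>0}$, the valuation $v_\beta \in \Val_{X,x}$ is given on $\widehat{\OO}_{Y,y}\simeq\kappa(y)[\![z_1,\dots,z_r]\!]$ by
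\[
v_\beta\Big(\sum c_az^a\Big)=\min\{\langle\beta,a\rangle : c_a\neq0\}.
\]
Both $v_\beta(f)$ and $A_{X,\Delta}(v_\beta)$ are continuous in $\beta$, and $v_\beta$ is a multiple of some $\ord_F$ when $\beta$ is rational. Passing to the limit from rational $\beta$, we get
\begin{equation}\label{eq:val-mult}
v(f) \geq c\cdot v(\fb)-A_{X,\Delta}(v) \qquad \text{for all } f \in \JJ(X,\Delta;\fb^c).
\end{equation}
By Izumi's inequality \cite[\S3]{Li18}, any given power of $\fm$ contains $\fa_\mu(v)$ for $\mu\gg0$. This has the following known consequence (see for instance the proof of \cite[Prop.~2.5]{TT26}).

\begin{lem}\label{lem:monomials}
Let $v \in \Val_{X,x}$ be quasi-monomial. Let $h_1,\dots,h_N$ be nonzero generators of the ideal $\fm$ whose initial forms generate the $\kappa$-algebra $\gr_vR$. Then $\fa_\lambda(v)$ is generated by the monomials in the $h_i$ of value at least $\lambda$.
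\end{lem}

\begin{proof}
Let $\fh_\lambda\subset\fa_\lambda(v)$ be the ideal they generate. Subtracting initial terms finitely many times shows that $\fa_\lambda(v) \subset \fh_\lambda+\fa_\mu(v)$ for every $\mu$. As $\fh_\lambda$ contains a power of $\fm$, it contains $\fa_\mu(v)$ for $\mu\gg0$.
\end{proof}

\subsection{Local volumes}

An \emph{ideal sequence} is a decreasing family of ideals $\{\fb_\lambda\}_{\lambda\in\mathbb{R}_{\geq0}}$ such that $\fb_0=\OO_X$, $\fb_\lambda\fb_\mu\subset\fb_{\lambda+\mu}$, and $\fb_\mu=\bigcap_{\lambda<\mu}\fb_\lambda$ for $\mu>0$. We write $\fb_{>\lambda}=\bigcup_{\mu>\lambda}\fb_\mu$. On a klt singularity, $\fb_\bullet$ is \emph{centered at $x$} if $\fb_\lambda$ is $\fm$-primary for all $\lambda>0$.

We also use \emph{graded sequences at $x$}. These are families $\{\fc_p\}_{p \in \mathbb{Z}_{>0}}$ of ideals, each containing a power of $\fm$, with $\fc_p\fc_q\subset\fc_{p+q}$. We set
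\[
\ee(\fc_\bullet)=\limsup_{p\to\infty}\frac{\dim_\kappa R/\fc_p}{p^n/n!}, \qquad \lct(\fc_\bullet)=\lim_{p\to\infty}p\cdot\lct(\fc_p)\in(0,+\infty].
\]
For an ideal sequence centered at $x$, monotonicity allows $p$ to run over either the integers or the reals. The volume of $v$ is $\vol(v)=\ee(\fa_\bullet(v))$, and here the upper limit is a limit \cite[Thm.~1.1]{Cut14}. The local volume
\[
\nvol(x;X,\Delta)=\inf\{A_{X,\Delta}(v)^n\vol(v) : v\in\Val_{X,x},\ A_{X,\Delta}(v)<\infty\}
\]
is positive \cite{Li18}. The next lemma is the easy direction of \cite[Thm.~27]{Liu18}.

\begin{lem}\label{lem:lct}
Assume $\kappa$ is algebraically closed, and let $\fc_\bullet$ be a graded sequence at $x$, or an ideal sequence centered at $x$, with $\lct(\fc_\bullet)<\infty$. Then some $w \in \Val_{X,x}$ satisfies $A_{X,\Delta}(w)=\lct(\fc_\bullet)$ and $\fc_\bullet\subset\fa_\bullet(w)$. Consequently
\[
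0<\nvol(x;X,\Delta)\leq A_{X,\Delta}(w)^n\vol(w)\leq\lct(\fc_\bullet)^n\,\ee(\fc_\bullet).
\]
\end{lem}

\begin{proof}
There is a valuation $w$ with $\lct(\fc_\bullet)=A_{X,\Delta}(w)/w(\fc_\bullet)$, where $w(\fc_\bullet)=\inf_pw(\fc_p)/p$. This is due to \cite{JM12} on regular schemes; for klt pairs see \cite[Thm.~1.1]{Xu20}. Rescale $w$ so that $w(\fc_\bullet)=1$. Then $w(\fc_p)\geq p$ for all $p$, and in particular $w$ is centered at $x$.
\end{proof}

\subsection{Log Fano cone singularities}

Let $M$ be a lattice and $G=\bigoplus_{\lambda\in M}G_\lambda$ a graded $\OO_S$-algebra such that $G_0=\OO_S$ and $\bigoplus_{\lambda\neq0}G_\lambda$ is an ideal. The torus $\mathbb{T}=\Spec_S\OO_S[M]$ acts on $\Spec_SG$, and its fixed locus is the section defined by this ideal. A locally stable family of klt pairs $(\Spec_SG,\Delta_0)\to S$ with $\mathbb{T}$-invariant $\Delta_0$ is a \emph{locally stable family of log Fano cone singularities}. It is a family of \emph{K-semistable} ones if a single polarization $\xi\in\mathrm{Hom}(M,\mathbb{R})$ makes every fiber K-semistable in the sense of \cite{LX18}. We use K-semistability only through the following statement.

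\begin{thm}[Stable degeneration, \cite{Blu18,LX18,Xu20,XZ21,XZ25}]\label{thm:SD}
A klt singularity $x \in (X=\Spec R,\Delta)$ has a unique minimizer $v=\vm$ of the normalized volume with $A_{X,\Delta}(v)=1$. It is quasi-monomial, and $\gr_vR$ is finitely generated. The pair $(X_v,\Delta_v)$, polarized by the inclusion of the value group of $v$ in $\mathbb{R}$, is a K-semistable log Fano cone singularity of dimension $n$. In particular, it is normal and klt.
\end{thm}

\begin{rem}\label{rem:fields}
The references work over an algebraically closed field. As in \cite{Che24}, we use the theorem over any field $\kappa$ of characteristic zero, together with the fact that the local volume and $\fa_\bullet(\vm)$ commute with field extensions. We recall the reason.

A valuation on $X$ extends to $X_{\bar\kappa}$ with the same log discrepancy and no larger volume. Conversely, the ideals of the minimizer of $X_{\bar\kappa}$ are Galois invariant by uniqueness, so they descend to the ideals of its restriction to $X$. This settles $\kappa\subset\bar\kappa$.

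For an extension of algebraically closed fields, use that the local volume is the infimum of $\lct(\fb)^n\ee(\fb)$ over $\fm$-primary ideals $\fb$ \cite[Thm.~27]{Liu18}. An ideal over the larger field can be spread out and specialized without changing $\lct$ or $\ee$, so the local volumes agree. The minimizer over the larger field is then the monomial valuation with the same weights on the base change of $Y$.

It follows that $X_{\vm}$ commutes with field extensions. So does $\Delta_{\vm}$, for instance by Lemma \ref{lem:jacobian}(2).
\end{rem}

\section{Minimizing valuations}

In this section $x \in (X=\Spec R,\Delta)$ is a single klt singularity of dimension $n$, and $A=A_{X,\Delta}$.

\subsection{A characterization by multiplier ideals}

\begin{thm}\label{thm:char}
An ideal sequence $\fb_\bullet$ centered at $x$ equals $\fa_\bullet(\vm)$ if and only if
\begin{enumerate}[label=\emph{(\roman*)},nosep]
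\item $\ee(\fb_\bullet)\leq\nvol(x;X,\Delta)$, and
\item $\JJ\big(X,\Delta;\fb_q^{(\lambda+1)/q}\big)\subset\fb_\lambda$ for all real $\lambda,q>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $A(\vm)=1$, the sequence $\fa_\bullet(\vm)$ satisfies (i) by definition and (ii) by \eqref{eq:val-mult}. Conversely, assume (i) and (ii). By Remark \ref{rem:fields} we may take $\kappa$ algebraically closed.

\emph{Step 1: $\fb_\bullet\subset\fa_\bullet(\vm)$.} As $\fb_\lambda\neq R$, condition (ii) gives $q\lct(\fb_q)\leq\lambda+1$ for all $\lambda,q>0$. Hence $\lct(\fb_\bullet)\leq1$. The valuation $w$ given by Lemma \ref{lem:lct} satisfies
\[
0<\nvol(x;X,\Delta)\leq A(w)^n\vol(w)\leq\lct(\fb_\bullet)^n\,\ee(\fb_\bullet)\leq\ee(\fb_\bullet)\leq\nvol(x;X,\Delta).
\]
So $A(w)=\lct(\fb_\bullet)=1$, and $w=\vm$ by uniqueness. We obtain
\begin{equation}\label{eq:step1}
\fb_\bullet\subset\fa_\bullet(\vm),\qquad \ee(\fb_\bullet)=\vol(\vm),\qquad \lct(\fb_\bullet)=1.
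\end{equation}
Fix $0\neq f\in\fm$ and put $\mu=\vm(f)$. It remains to prove that $f\in\fb_\mu$.

\emph{Step 2: the ideals $\fc_p=(\fb_{p\mu}:f^p)$ satisfy $\lct(\fc_\bullet)=\infty$.} They form a graded sequence at $x$, and multiplication by $f^p$ gives an injection
\[
R/\fc_p\hookrightarrow\fa_{p\mu}(\vm)/\fb_{p\mu}.
\]
The target has dimension $o(p^n)$ by \eqref{eq:step1}. Thus $\ee(\fc_\bullet)=0$, and Lemma \ref{lem:lct} forces $\lct(\fc_\bullet)=\infty$.

\emph{Step 3: $f\in\fb_\mu$.} Let $0<\lambda<\mu$, and choose $0<\epsilon<1$ with $\mu+(1-\epsilon)^2\geq\lambda+1$. Choose $p$ so large that, with $q=p\mu$,
\[
p\lct(\fc_p)\geq1/\epsilon \qquad\text{and}\qquad q\lct(\fb_q)>1-\epsilon.
\]
Let $F$ be any prime divisor over $X$, and put $b=\ord_F(\fb_q)/q$. The first inequality and the inclusion $f^p\fc_p\subset\fb_q$ give
\[
\ord_F(f)+\epsilon A(F)\geq\ord_F(f)+\tfrac1p\ord_F(\fc_p)\geq\mu b.
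\]
The second inequality gives $(1-\epsilon)A(F)>(1-\epsilon)^2b$; this also holds when $b=0$, since $A(F)>0$. Adding the two, we find
\[
\ord_F(f)+A(F)>(\lambda+1)\,b.
\]
Therefore $f\in\JJ\big(X,\Delta;\fb_q^{(\lambda+1)/q}\big)$, and $f\in\fb_\lambda$ by (ii). As $\lambda<\mu$ was arbitrary, $f\in\fb_\mu$.
\end{proof}

\begin{rem}
Step 2 adapts the counting argument used to compare nested filtrations of equal multiplicity; see \cite[\S2]{LX20} and the Rees-type theorem of \cite{BLQ24}. That comparison determines $\fb_\bullet$ only up to saturation, and (ii) removes the ambiguity. The proof does not use the finite generation of $\gr_{\vm}R$.
\end{rem}

\subsection{Degeneration of the boundary}

Let $v=v_\alpha\in\Val_{X,x}$ be quasi-monomial, with notation as in \S\ref{sec:val}, and assume that $\gr_vR$ is finitely generated and normal.

For every $\beta \in \mathbb{R}_{>0}^r$ we have $\gr_{v_\beta}\OO_{Y,y}=\kappa(y)[z_1,\dots,z_r]$, and $\ini_\beta(h)\coloneqq\ini_{v_\beta}(h)$ is the sum of the terms of $h$ of least $\beta$-weight. We regard all the rings $\gr_{v_\beta}R$ as subrings of this one polynomial ring. The coordinates of $\alpha$ are $\mathbb{Q}$-linearly independent, so $\ini_\alpha(h)$ is a single term. Hence, for each fixed $h\neq0$, we have $\ini_\beta(h)=\ini_\alpha(h)$ for all $\beta$ near $\alpha$. The case $J=R$ of the next lemma is \cite[Lem.~2.10]{LX18}.

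\begin{lem}\label{lem:perturb}
Let $J\subset R$ be an ideal. Then $\ini_\beta(J)=\ini_\alpha(J)$ for all $\beta$ near $\alpha$. In particular, $\gr_{v_\beta}R=\gr_vR$ as rings for all $\beta$ near $\alpha$.
\end{lem}

\begin{proof}
Choose finitely many $h_i\in R$ whose initial forms generate the algebra $\gr_vR$, and finitely many $g_k\in J$ whose initial forms generate the ideal $\ini_\alpha(J)$. Among the products $g_k\prod_i h_i^{a_i}$, choose $b_1,b_2,\dots$ whose initial forms are a $\kappa$-basis of $\ini_\alpha(J)$.

For $\beta$ near $\alpha$, the maps $\ini_\beta$ and $\ini_\alpha$ agree on the $g_k$ and the $h_i$, hence on all the $b_j$. So $\ini_\alpha(J)\subset\ini_\beta(J)$. Moreover, the $\ini_\beta(b_j)$ are linearly independent, so $\ini_\beta(b)\in\ini_\alpha(J)$ for every nonzero finite $\kappa$-linear combination $b$ of the $b_j$.

Given $0\neq h\in J$, subtracting initial terms produces such combinations $b$ with $v_\alpha(h-b)$ arbitrarily large. Since $v_\beta\geq\min_i(\beta_i/\alpha_i)\cdot v_\alpha$ on $R$, we can arrange $v_\beta(h-b)>v_\beta(h)$. Then $\ini_\beta(h)=\ini_\beta(b)\in\ini_\alpha(J)$.
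\end{proof}

The next lemma expresses $A(v)$ and $\Delta_v$ through finitely many regular functions. Related computations on test configurations appear in \cite[\S\S2--3]{XZ26}. We write $\bar h=\ini_v(h)$.

\begin{lem}\label{lem:jacobian}
Suppose $\ell\Delta$ is integral and $\OO_X(\ell(K_X+\Delta))$ is free with generator $\sigma$. Let $f_1,\dots,f_n\in R$ have initial forms that are algebraically independent over $\kappa$, and define $g\in R$ by
\[
(df_1\wedge\dots\wedge df_n)^{\otimes\ell}=g\,\sigma.
\]
Then the following hold:
\begin{enumerate}[label=\emph{(\arabic*)},nosep]
\item $v(g)=\ell\big(\sum_iv(f_i)-A(v)\big)$;
\item $\dv(\bar g)=\ell\dv(d\bar f_1\wedge\dots\wedge d\bar f_n)+\ell\Delta_v$ on $X_v$.
\end{enumerate}
\end{lem}

\begin{proof}
The $f_i$ are algebraically independent because the $\bar f_i$ are, so $g\neq0$. By Lemma \ref{lem:perturb}, replacing $\alpha$ by a nearby $\beta$ changes none of $X_v$, $\Delta_v$, $\bar f_i$, $\bar g$. Both sides of (1) are continuous and homogeneous in $\beta$. So we may assume that $v=\ord_F$ for a prime divisor $F$ over $X$.

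(1). Let $z$ be a uniformizer at the generic point of $F$, and write $f_i=u_iz^{e_i}$ with $u_i$ a unit. The form
\[
\textstyle\bigwedge_i\dlog f_i=\bigwedge_i(\dlog u_i+e_i\dlog z)
\]
has at most a simple pole along $F$, with residue
\[
\textstyle\rho=\sum_i(-1)^{i-1}e_i\bigwedge_{j\neq i}\dlog\bar u_j\in\Omega^{n-1}_{\kappa(F)/\kappa}.
\]
The same expansion for $\bar f_i=\bar u_i\bar z^{e_i}$ in the field $\kappa(F)(\bar z)$ gives $\bigwedge_i\dlog\bar f_i=\dlog\bar z\wedge\rho$, since $\Omega^n_{\kappa(F)/\kappa}=0$. This form is nonzero, as the $\bar f_i$ are algebraically independent and the characteristic is zero. So $\rho\neq0$, and $df_1\wedge\dots\wedge df_n$ has order exactly $\sum_ie_i-1$ along $F$. By the definition of the log discrepancy, the pluricanonical form $\sigma$ has order $\ell(A(F)-1)$ along $F$. This proves (1).

(2). Consider the extended Rees algebra
\[
\mathcal{R}=\bigoplus_{j\in\mathbb{Z}}\fa_j(v)\,t^{-j}\subset R[t^{\pm1}].
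\]
It is finitely generated by Lemma \ref{lem:monomials}. The flat family $\mathcal{X}=\Spec\mathcal{R}\to\mathbb{A}^1$ is $X\times\mathbb{G}_{\mathrm{m}}$ over $t\neq0$, and its central fiber is the normal variety $X_v$. Let $\mathcal{U}\subset\mathcal{X}$ be the smooth locus of the family, and let $\Delta_{\mathcal{X}}$ be the closure of $\Delta\times\mathbb{G}_{\mathrm{m}}$. If $D\subset X$ is a prime divisor with ideal $J$, the closure of $D\times\mathbb{G}_{\mathrm{m}}$ has ideal $\bigoplus_j(J\cap\fa_j(v))t^{-j}$, whose image in $\mathcal{R}/t\mathcal{R}$ is $\ini_v(J)$. Hence $\Delta_{\mathcal{X}}|_{\mathcal{U}}$ restricts to $\Delta_v$ on the central fiber of $\mathcal{U}$.

The functions $\tilde f_i=t^{-v(f_i)}f_i$ and $\tilde g=t^{-v(g)}g$ lie in $\mathcal{R}$ and restrict to $\bar f_i$ and $\bar g$. Taking differentials relative to $\mathbb{A}^1$, we have on $\mathcal{U}$
\[
\dv(\tilde g)=\ell\dv(d\tilde f_1\wedge\dots\wedge d\tilde f_n)+\ell\Delta_{\mathcal{X}}.
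\]
Indeed, this holds over $t\neq0$, because the pluricanonical form $\sigma$ has divisor $-\ell\Delta$, and none of the three terms contains the central fiber. Restricting to $t=0$ gives (2) on the smooth locus of $X_v$, and hence on $X_v$.
\end{proof}

\section{Families with constant local volume}

Let $\pi\colon(X,\Delta)\to S$ be a locally stable family of klt pairs with a section $x$, and assume that $\nvol(x_s;X_s,\Delta_s)$ is locally constant. Define an ideal sequence on $X$ by
\begin{equation}\label{eq:def}
\fa_\lambda=\{f\in\OO_X : \vm_s(f|_{X_s})\geq\lambda\text{ for all $s$ such that $f$ is defined at $x_s$}\}.
\end{equation}
We study it locally on $S$, and we may replace $X$ by any neighborhood of $x(S)$. The connected components of the fibers that meet $x(S)$ form an open subset of $X$ \cite[Tag 055R]{Stacks}. We therefore assume that $S=\Spec B$ is connected, that $X=\Spec R$, and that the fibers $X_s=\Spec R_s$ are integral of dimension $n$. Let $\fp\subset R$ be the ideal of $x(S)$.

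\subsection{The minimizer over a DVR}

\begin{thm}\label{thm:dvr}
Assume $B$ is a DVR, and let $\eta$ and $s$ be the generic and closed points of $S$. Put $I_\lambda=R\cap\fa_\lambda(\vm_\eta)$. Then $I_\lambda R_s=\fa_\lambda(\vm_s)$ for all $\lambda\geq0$.
\end{thm}

\begin{proof}
We apply Theorem \ref{thm:char} to $\fb_\lambda=I_\lambda R_s$. The $B$-module $R/I_\lambda$ is torsion-free. It is finite because $I_\lambda$ contains a power of $\fp$. So it is free, and $\fb_\lambda$ has the same colength as $\fa_\lambda(\vm_\eta)$. For each $\lambda>0$ we have $I_{\lambda-\epsilon}=I_\lambda$ for small $\epsilon>0$. Thus $\fb_\bullet$ is an ideal sequence centered at $x_s$, and
\[
\ee(\fb_\bullet)=\vol(\vm_\eta)=\nvol(x_\eta;X_\eta,\Delta_\eta)=\nvol(x_s;X_s,\Delta_s).
\]
This is condition (i).

The total space $X$ is normal, $K_X+\Delta$ is $\mathbb{Q}$-Cartier, and $X_s$ is a normal Cartier divisor. We have $\vm_\eta(I_q)\geq q$ and $A_{X_\eta,\Delta_\eta}(\vm_\eta)=1$. So \eqref{eq:val-mult}, applied on $X_\eta$, shows that $\JJ\big(X,\Delta;I_q^{(\lambda+1)/q}\big)\subset I_\lambda$. By Lemma \ref{lem:restriction},
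\[
\JJ\big(X_s,\Delta_s;\fb_q^{(\lambda+1)/q}\big)\subset\JJ\big(X,\Delta;I_q^{(\lambda+1)/q}\big)\cdot R_s\subset I_\lambda R_s=\fb_\lambda.
\]
This is condition (ii).
\end{proof}

\subsection{Semi-normal base schemes}

From now on $S$ is semi-normal. This means that a finite morphism $Z\to S$ from a reduced scheme is an isomorphism whenever it is bijective and induces isomorphisms of residue fields. The hypothesis enters only through the next lemma.

\begin{lem}\label{lem:flat}
For every $\lambda\geq0$, the $B$-module $R/\fa_\lambda$ is finite and locally free, and $\fa_\lambda R_s=\fa_\lambda(\vm_s)$ for all $s\in S$.
\end{lem}

\begin{proof}
Choose $N$ such that $\fp^NR_\eta\subset\fa_\lambda(\vm_\eta)$ for each of the finitely many generic points $\eta$ of $S$. The Grassmannian of locally free quotients, of any rank, of the finite $B$-module $R/\fp^N$ is proper over $S$. Let $Z$ be the reduced closure in it of the $\kappa(\eta)$-points $[R_\eta/\fa_\lambda(\vm_\eta)]$. Then $Z\to S$ is proper and surjective.

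We claim that every $z\in Z$ over $s\in S$ is a $\kappa(s)$-point, and represents the quotient $R_s/\fa_\lambda(\vm_s)$. This is clear if $z$ is a generic point of $Z$. Otherwise, choose a DVR $B'$ and a morphism $\Spec B'\to Z$ that sends the closed point to $z$ and maps the generic point isomorphically to a generic point of $Z$. We can take $B'$ essentially of finite type, by using an exceptional divisor of a normalized blow-up. The universal quotient pulls back to a torsion-free quotient of $R\otimes_BB'$ with generic fiber $R_\eta/\fa_\lambda(\vm_\eta)$. Its kernel is therefore the ideal $I_\lambda$ of Theorem \ref{thm:dvr} for the family over $B'$. That family has constant local volume by Remark \ref{rem:fields}. By Theorem \ref{thm:dvr} and the same remark, the closed fiber of the quotient is the base change of $R_s/\fa_\lambda(\vm_s)$ to the residue field of $B'$. This proves the claim.

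Thus $Z\to S$ is finite and bijective, and induces isomorphisms of residue fields. By semi-normality it is an isomorphism. We get a locally free quotient $R\to Q$ with fibers $R_s/\fa_\lambda(\vm_s)$. Since $S$ is reduced, an element of $Q$ is zero if it vanishes in every fiber. So the kernel of $R\to Q$ is the ideal $\fa_\lambda$ of \eqref{eq:def}.
\end{proof}

In particular, $\fa_\lambda$ is cosupported on $x(S)$ for $\lambda>0$, and the colength of $\fa_\lambda(\vm_s)$ does not depend on $s$. Hence the discrete set $\Phi=\vm_s(R_s\smallsetminus\{0\})$ does not depend on $s$ either. If $\lambda^+$ is the least element of $\Phi$ greater than $\lambda$, then $\fa_{>\lambda}=\fa_{\lambda^+}$. So
\[
G_\lambda\coloneqq\fa_\lambda/\fa_{>\lambda}=\ker(R/\fa_{\lambda^+}\to R/\fa_\lambda)
\]
is finite and locally free over $B$, and its formation commutes with base change. For $G=\bigoplus_\lambda G_\lambda$ we get
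\begin{equation}\label{eq:fibers}
G_0=B,\qquad G\otimes_B\kappa(s)=\gr_{\vm_s}R_s\quad\text{for all }s\in S.
\end{equation}

\begin{lem}\label{lem:fg}
The $B$-algebra $G$ is finitely generated.
\end{lem}

\begin{proof}
By Nakayama's lemma in each degree, it suffices to find $d$ such that every $G\otimes\kappa(s)$ is generated in degrees at most $d$. By Noetherian induction, it suffices to do so over a dense open subset of each integral closed subscheme of $S$. The conclusion of Lemma \ref{lem:flat} is preserved by base change. We may therefore assume that $B$ is a domain, with generic point $\eta$, and shrink $S$ freely. Since $R/\fa_\lambda$ is torsion-free, $\fa_\lambda=R\cap\fa_\lambda(\vm_\eta)$.

By Theorem \ref{thm:SD}, we can choose nonzero generators $h_1,\dots,h_N$ of $\fp$ whose initial forms generate $\gr_{\vm_\eta}R_\eta$. Give $h_i$ the weight $\vm_\eta(h_i)$, and let $\fh_\lambda\subset R$ be the ideal generated by the monomials in the $h_i$ of weight at least $\lambda$. The algebra $\bigoplus_\lambda\fh_\lambda/\fh_{>\lambda}$ is generated over $B=R/\fp$ by the classes of the $h_i$. By generic freeness, it is flat over $B$ after shrinking $S$ once. Each $R/\fh_\lambda$ is a finite successive extension of its graded pieces, so all the $R/\fh_\lambda$ are then torsion-free. By Lemma \ref{lem:monomials}, $\fh_\lambda R_\eta=\fa_\lambda(\vm_\eta)$. Hence $\fh_\lambda=\fa_\lambda$ for all $\lambda$, and we can take $d=\max_i\vm_\eta(h_i)$.
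\end{proof}

\begin{thm}\label{thm:final}
Under the hypotheses of Theorem \ref{thm:main}, the ideal sequence \eqref{eq:def} has properties \emph{(1)--(4)}.
\end{thm}

\begin{proof}
Properties (1) and (2) were proved in Lemma \ref{lem:flat} and the paragraph after it.

(3). The scheme $X_0=\Spec G$ is flat over $S$, and it is of finite type by Lemma \ref{lem:fg}. Its fibers are normal and geometrically integral of dimension $n$, by \eqref{eq:fibers}, Theorem \ref{thm:SD} and Remark \ref{rem:fields}. The group $M\subset\mathbb{R}$ generated by $\Phi$ is finitely generated, hence a lattice, and it is the value group of every $\vm_s$. The $M$-grading gives an action of $\mathbb{T}=\Spec B[M]$, whose fixed locus is $\Spec G_0=S$.

(4). Fix $\ell$ and $U\subset X$ as in \S\ref{sec:families}, and let $U_0\subset X_0$ be the smooth locus over $S$. Write $\Delta_{0,s}$ for the boundary on $X_{0,s}$ induced by $\vm_s$. We claim that there is a $\mathbb{T}$-invariant effective Cartier divisor $D_0$ on $U_0$, flat over $S$, such that
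\begin{equation}\label{eq:claim}
D_0|_{U_{0,s}}=\ell\Delta_{0,s}|_{U_{0,s}}\ \text{ for all }s,\qquad\text{and}\qquad\omega_{U_0/S}^{\otimes\ell}(D_0)\simeq\OO_{U_0}\ \text{ locally on }S.
\end{equation}
Such a divisor is unique by Lemma \ref{lem:cartier}, so it suffices to construct it over a neighborhood of a given point $s_0\in S$.

After shrinking $X$ around $x(s_0)$ and $S$ around $s_0$, the line bundle $\OO_X(\ell(K_{X/S}+\Delta))$ has a generator $\sigma$. The $n$-dimensional domain $G\otimes\kappa(s_0)$ is generated by images of homogeneous elements of $G$. So we can choose $f_i\in\fa_{\lambda_i}$, for $1\leq i\leq n$, whose classes $\bar f_i\in G_{\lambda_i}$ are algebraically independent in $G\otimes\kappa(s_0)$. Then
\[
\theta=d\bar f_1\wedge\dots\wedge d\bar f_n\in H^0(U_0,\omega_{U_0/S})
\]
is nonzero on the fiber over $s_0$. The morphism $U_0\to S$ is open, so after shrinking $S$ the form $\theta$ is nonzero on every fiber. The $\bar f_i$ are then algebraically independent on every fiber. In particular, $\vm_s(f_i|_{X_s})=\lambda_i$, and $\bar f_i$ restricts to the initial form of $f_i|_{X_s}$, for all $s$.

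Since $\omega_{U/S}^{\otimes\ell}\subset\omega_{U/S}^{\otimes\ell}(\ell\Delta)=\OO_U\cdot\sigma$, we can write
\[
(df_1\wedge\dots\wedge df_n)^{\otimes\ell}=g\,\sigma,\qquad g\in H^0(U,\OO_U)=R.
\]
This identity restricts to each fiber. By Lemma \ref{lem:jacobian}(1),
\[
\vm_s(g|_{X_s})=\gamma\coloneqq\ell(\lambda_1+\dots+\lambda_n-1)\qquad\text{for all }s\in S.
\]
Hence $g\in\fa_\gamma$ by \eqref{eq:def}, and its class $\bar g\in G_\gamma$ restricts to the initial form of $g|_{X_s}$ on every fiber.

The fibers of $U_0$ are integral, and neither $\bar g$ nor $\theta$ vanishes identically on any of them. So $\dv(\bar g)$ and $\ell\dv(\theta)$ are effective Cartier divisors on $U_0$, flat over $S$. By Lemma \ref{lem:jacobian}(2), their difference
\[
D_0\coloneqq\dv(\bar g)-\ell\dv(\theta)
\]
restricts to $\ell\Delta_{0,s}\geq0$ on each fiber. By Lemma \ref{lem:cartier}, $D_0$ is effective and flat over $S$. It is $\mathbb{T}$-invariant because $\bar g$ and $\theta$ are homogeneous. Finally, $\theta^{\otimes\ell}/\bar g$ generates $\omega_{U_0/S}^{\otimes\ell}(D_0)$. This proves the claim.

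Let $\Delta_0$ be $1/\ell$ times the closure of $D_0$ in $X_0$. By \eqref{eq:claim}, the family $(X_0,\Delta_0)\to S$ satisfies (a) and (b) of \S\ref{sec:families}, and its fiber over $s$ is the degeneration $(X_{0,s},\Delta_{0,s})$ induced by $\vm_s$. By Theorem \ref{thm:SD}, each fiber is klt, and is K-semistable for the polarization $M\hookrightarrow\mathbb{R}$, which does not depend on $s$. Thus $(X_0,\Delta_0)\to S$ is a locally stable family of K-semistable log Fano cone singularities.
\end{proof}

\end{document}
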